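\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\nc}[1]{\|#1\|_{\mathrm{c}}}
\newcommand{\np}[1]{\|#1\|_{\mathrm{r}}}

\allowdisplaybreaks[4]

\title[The norm of a random Toeplitz matrix to first order]
{The spectral norm of a random Toeplitz matrix to first order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_n$ be the symmetric Toeplitz matrix generated by independent
random variables with mean zero. We determine its spectral norm to
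first order, by a variational formula involving the Bessel function
$I_0$. The formula holds for all entries with bounded variances, which
need not be equal or satisfy any tail condition. It also holds for
identically distributed entries which are sparse or have infinite
variance, provided the largest entry is negligible. As a consequence,
the limit theorem of Sen and Vir\'ag holds if and only if a Lindeberg
condition is satisfied at the scale $\sqrt{n/\log n}$. The proof rests
on an estimate, valid for all independent entries with mean zero,
which compares the norm with the maximum of one random trigonometric
polynomial.
\end{abstract}

\maketitle

\section{Introduction and results}\label{S:intro}

Let $X_0,\dotsc,X_{n-1}$ be independent real random variables with mean
zero, and let
\[
T_n=\big[X_{|j-k|}\big]_{1\le j,k\le n}.
\]
Except in Theorem \ref{T:as}, the distributions of the $X_j$ may depend
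on $n$. Answering a question of Bai \cite{Bai}, Bryc, Dembo, and Jiang
\cite{BDJ} and Hammond and Miller \cite{HM} found the limiting spectral
measure of $n^{-1/2}T_n$ for identically distributed entries. Its
support is unbounded, so it does not reveal the size of the spectral
norm $\|T_n\|$.

Meckes \cite{Meckes} proved that $\E\|T_n\|\le c\sqrt{n\log n}$ for
uniformly subgaussian entries, and that this order is correct when the
variances equal $1$. Adamczak \cite{Adamczak} showed that bounded
variances suffice for the upper bound, and that $\|T_n\|/\E\|T_n\|\to1$
almost surely for a nonzero i.i.d.\ sequence with finite variance. The
first exact constant is due to Sen and Vir\'ag \cite{SV}. If all
variances equal $1$ and the moments of some order $\gamma>2$ are
uniformly bounded, then $\|T_n\|/\sqrt{2n\log n}$ converges in
$L^\gamma$ to
\begin{equation}\label{E:kappa}
\kappa=\sup\big\{\|\widehat g\|_{L^4(\R)}^2: g\in L^2[0,1],\
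\|g\|_2=1\big\}=0.8288\dotsc,
\end{equation}
the square of the $2\to4$ norm of the sine kernel. Onatski
\cite{Onatski} extended this to rectangular matrices. For Gaussian
entries with unequal variances, Nishry and Paquette \cite{NP} gave
upper bounds up to an absolute constant.

This paper finds the first-order behavior of $\|T_n\|$ without equal
variances and without higher moments. In this generality the answer
depends on more than the variances. For $u\in\C^n$ and $t\in\R$ put
\[
h_j(u)=\sum_{k}u_{k+j}\overline{u_k},\qquad
L(t)=\log I_0(2t)=\log\int_0^1e^{2t\cos 2\pi y}\,dy,
\]
and define the deterministic quantity
\begin{equation}\label{E:Phi}
\Phi_n=\max_{\|u\|_2\le1}\ \inf_{\beta>0}\ \frac1\beta\Bigg(\log n+
\sum_{j=1}^{n-1}\E\, L\big(\beta|h_j(u)X_j|\big)\Bigg).
\end{equation}

\begin{thm}\label{T:main}
Let the $X_j$ be independent with mean zero, and assume one of the
following.
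\begin{enumerate}
\item\label{I:var} $\sum_j\E X_j^2\le n$ and
$\max_j\E X_j^2\le n^{o(1)}$. In this case put $a_n=\sqrt{n\log n}$.
\item\label{I:iid} For each $n$ the $X_j$ are identically distributed
and not almost surely zero, and $\E\max_j|X_j|=o(\Phi_n)$. In this case
put $a_n=\Phi_n$.
\end{enumerate}
Then
\[
\E\,\big|\,\|T_n\|-\Phi_n\big|=o(a_n).
\]
\end{thm}

After scaling, (\ref{I:var}) covers every array with bounded variances,
and so all the matrices in Theorems 1--3 of \cite{Meckes} and in
\cite{SV}. No second moment is needed in (\ref{I:iid}). Section
\ref{S:remarks} shows that $n^{o(1)}$ cannot be replaced by a positive
power of $n$, and that the condition on $\max_j|X_j|$ cannot be
omitted.

\medskip

For a single infinite sequence of entries, the formula also holds almost
surely, up to an error controlled by the largest entries.

\begin{thm}\label{T:as}
Let $X_0,X_1,\dotsc$ be independent with $\E X_j=0$ and $\E X_j^2\le1$.
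Then almost surely
\[
\limsup_{n\to\infty}\frac{\big|\,\|T_n\|-\Phi_n\big|}{\sqrt{n\log n}}
\le 8\limsup_{n\to\infty}\frac{|X_n|}{\sqrt{n\log n}}.
\]
\end{thm}

The right side vanishes for uniformly subgaussian entries and for
i.i.d.\ entries. Since $\|T_n\|\ge|X_{n-1}|$, the theorem also shows
that $\|T_n\|=O(\sqrt{n\log n})$ almost surely if and only if
$X_n=O(\sqrt{n\log n})$ almost surely. Sufficient conditions for this
were given in \cite[Theorem 2]{Meckes} and
\cite[Proposition 1]{Adamczak}.

\medskip

The next result identifies the best asymptotic constant in the upper
bound of Meckes and Adamczak, and describes exactly when it is attained.

\begin{thm}\label{T:iff}
Let the $X_j$ be independent with $\E X_j=0$ and $\E X_j^2\le1$. Then
\[
\limsup_{n\to\infty}\frac{\E\|T_n\|}{\sqrt{2n\log n}}\le\kappa.
\]
Moreover, $\|T_n\|/\sqrt{2n\log n}\to\kappa$ in probability if and only
if
\begin{equation}\label{E:Lind}
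\frac1n\sum_{j=0}^{n-1}\E\Big[X_j^2\,
\I_{|X_j|\le\eps\sqrt{n/\log n}}\Big]\longrightarrow1
\quad\text{for every }\eps>0.
\end{equation}
\end{thm}

In particular, by Theorems \ref{T:main}--\ref{T:iff},
$\|T_n\|/\sqrt{2n\log n}\to\kappa$ almost surely for every i.i.d.\
sequence with mean $0$ and variance $1$.

\medskip

The step from matrices to scalars needs no assumption on the
distributions. Write $e(x)=e^{2\pi ix}$, let $u^x$ be the vector with
coordinates $e(kx)u_k$, and set
\[
W_n=\max_{\|u\|_2\le1}\E\max_x\big|\inprod{T_nu^x}{u^x}\big|,\qquad
U_n=\E\max_x\Bigg|\sum_{j=1}^{n-1}X_je(jx)\Bigg|.
\]
The lower bound of \cite{Meckes} comes from taking $u$ constant in
$W_n$. The upper bound there comes from the maximum of the symbol of
$T_n$, whose mean is at most $\E|X_0|+2U_n$.

\begin{thm}\label{T:reduce}
For every $\eps>0$ there is a constant $C_\eps$ such that, for all
$n\ge 2$ and all independent $X_0,\dotsc,X_{n-1}$ with mean zero,
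\[
W_n\le\E\|T_n\|\le W_n+\eps U_n+
C_\eps\,\E\Big(\sum_jX_j^2\Big)^{1/2}.
\]
\end{thm}

Thus one deterministic vector, modulated by a random frequency, attains
the expected norm to first order whenever $U_n=O(\E\|T_n\|)$ and the
expected length of the first row is $o(\E\|T_n\|)$.

\medskip

The proofs are in Section \ref{S:proofs}, beginning with that of Theorem
\ref{T:reduce}, on which the others depend. Section \ref{S:remarks}
treats examples and discusses the hypotheses.

\section{Proofs}\label{S:proofs}

We write $\T=\R/\Z$, $\lambda=\log n$, and $X=(X_j)_j$. Vectors are
multiplied coordinatewise. The letters $C,c$ denote positive constants,
which are absolute unless a subscript shows otherwise. We use the
standard symmetrization and contraction inequalities
\cite[Chapters 4 and 6]{LT}; contraction by complex multipliers costs a
factor $2$.

Call a function of $X$ \emph{regular} if it is $2$-Lipschitz in each
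coordinate. The norm $\|T_n\|$ is regular. The following estimate is of
a standard kind.

\begin{lem}\label{L:conc}
There is $0\le\tau\le\sqrt2\,\E\|X\|_2$ such that
\[
\sum_j\E X_j^2\I_{|X_j|\le\tau}\le\tau^2,\qquad
\sum_j\E|X_j|\I_{|X_j|>\tau}\le\tau.
\]
Every regular function $Z$ of $X$ satisfies
$\E|Z-\E Z|\le9\,\E\|X\|_2$.
\end{lem}

\begin{proof}
Assume $X$ is not almost surely zero, and choose $\tau$ with
$\sum_j\E\min(X_j^2/\tau^2,|X_j|/\tau)=1$. This gives both displayed
bounds. Put $y_j=\min(1,X_j^2/\tau^2)$, so that $\sum_j\E y_j\le1$. By
the Cauchy--Schwarz inequality,
\[
\|X\|_2\ge\sum_j|X_j|\sqrt{y_j}\,\Big(1+\sum_{k\ne j}y_k\Big)^{-1/2}.
\]
Independence and Jensen's inequality give $\E\|X\|_2\ge\tau/\sqrt2$.
Replacing each $X_j$ by $X_j\I_{|X_j|\le\tau}$ changes $Z$ by at most
$2\tau$ in $L^1$. The new variable has variance at most $4\tau^2$ by
the Efron--Stein inequality. Hence $\E|Z-\E Z|\le6\tau$.
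\end{proof}

The proof of Theorem \ref{T:reduce} starts with a deterministic
localization of almost extremal vectors. Identify $u\in\C^n$ with
$\sum_{k=1}^nu_ke(kx)$, and let $\Pi$ be the orthogonal projection of
$L^2(\T)$ onto these polynomials. Then $T_n=\Pi f\Pi$ with
$f(x)=\sum_{|j|<n}X_{|j|}e(jx)$, and $u\mapsto u^x$ is translation by
$x$. Let $M$ be the uncentered Hardy--Littlewood maximal operator on
$\T$, and let
$\|\varphi\|_{BMO}=\sup_J\inf_{z\in\C}|J|^{-1}\int_J|\varphi-z|$, where
$J$ runs over arcs. We need the following classical facts.

\begin{prop}\label{P:harm}
With an absolute constant $C$:
\begin{enumerate}
\item[(a)] $\|Mg\|_2\le C\|g\|_2$ and
$\int(Mg)^{1/2}\le C\|g\|_1^{1/2}$.
\item[(b)] If $g$ is continuous and not identically zero, then
$b=\log Mg$ is continuous, and $|J|^{-1}\int_Jb\le\inf_Jb+C$ for every
arc $J$.
\item[(c)] $\|\Pi g\|_4\le C\|g\|_4$, and
$\|\varphi\Pi-\Pi\varphi\|\le C\|\varphi\|_{BMO}$ on $L^2(\T)$ for every
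bounded $\varphi$.
\end{enumerate}
\end{prop}

Part (a) is the maximal theorem together with Kolmogorov's inequality.
Part (b) is due to Coifman and Rochberg \cite{CR}. Part (c) follows from
the theorem of M.~Riesz and the commutator theorem \cite{CRW}, since
$\Pi$ is a difference of two Riesz projections conjugated by characters.

Let $\mathcal S_A$ be the set of $v\in L^2(\T)$ such that $\|v\|_2\le1$
and $|v|\le A\rho^{-1/2}\I_{[-\rho,\rho]}$ for some $0<\rho\le1/2$. The
next proof adapts the IMS localization formula for Schr\"odinger
operators \cite{CFKS}. Our cutoffs have small mean oscillation in place
of a small gradient.

\begin{lem}\label{L:loc}
For each $\eps>0$ there is $A$ such that, for all $n$ and all bounded
real $f$,
\[
\|\Pi f\Pi\|\le\sup_{v\in\mathcal S_A}\max_x
\bigg|\int_\T f(y)\,|\Pi v(y+x)|^2\,dy\bigg|+\eps\|f\|_\infty.
\]
\end{lem}

\begin{proof}
Put $T=\Pi f\Pi$, and choose a unit vector $g$ in the range of $\Pi$
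with $|\inprod{Tg}{g}|=\|T\|$. Let $b=\log Mg$, let $R\ge1$, and let
$\chi(t)=\cos(\pi t/2)\I_{|t|\le1}$. For each pair $\alpha=(k,I)$, where
$k\in\Z$ and $I$ is a connected component of $\{b>R(k-1)\}$, put
\[
\varphi_\alpha=\chi(b/R-k)\,\I_I.
\]
Then $\sum_\alpha\varphi_\alpha^2=1$, with at most two nonzero terms at
each point.

Consider $\varphi=\sum_\alpha\pm\varphi_\alpha$ with arbitrary signs.
Let $J$ be a closed arc, let $z$ minimize $b$ on $J$, and let $x\in J$.
For each $k$, either $J$ lies in one component of $\{b>R(k-1)\}$, or
$\chi(b(z)/R-k)=0$. In both cases the terms with this $k$ contribute at
most $|\chi(b(x)/R-k)-\chi(b(z)/R-k)|$ to $|\varphi(x)-\varphi(z)|$. At
most four values of $k$ contribute, so
\[
|\varphi(x)-\varphi(z)|\le2\pi\big(b(x)-b(z)\big)/R.
\]
Proposition \ref{P:harm} gives $\|\varphi\|_{BMO}\le C/R$, and therefore
$\|\varphi T-T\varphi\|\le C\|f\|_\infty/R$. Put
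$g_\alpha=\varphi_\alpha g$. Averaging
$\inprod{(\varphi T-T\varphi)g}{\varphi g}$ over independent random signs
yields
\begin{equation}\label{E:IMS}
\|T\|\le\sum_\alpha|\inprod{Tg_\alpha}{g_\alpha}|+C\|f\|_\infty/R,
\qquad\sum_\alpha\|g_\alpha\|_2^2=1.
\end{equation}

Since $|g|\le Mg$, we have $|g_\alpha|\le e^{R(k+1)}\I_I$. The numbers
$p_\alpha=e^{2R(k+1)}|I|$ satisfy
\[
\sum_\alpha p_\alpha=\sum_ke^{2R(k+1)}\big|\{Mg>e^{R(k-1)}\}\big|
\le2e^{4R}\|Mg\|_2^2\le Ce^{4R}.
\]
If $p_\alpha\le A^2\|g_\alpha\|_2^2$, then $g_\alpha/\|g_\alpha\|_2$ is a
translate of an element of $\mathcal S_A$. The other $\alpha$ contribute
at most $Ce^{4R}A^{-2}\|f\|_\infty$ to \eqref{E:IMS}. Now choose $R$ and
then $A$ large.
\end{proof}

Let $\mathcal H_A\subset\C^{n-1}$ consist of the vectors
$(h_j(\Pi v))_{1\le j<n}$ with $v\in\mathcal S_A$. Their coordinates have
modulus at most $1$. From now on $\xi=(\xi_j)$ is a sequence of
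independent symmetric signs, independent of $X$.

\begin{lem}\label{L:class}
For every $h\in\mathcal H_A$ and every partition of $\{1,\dotsc,n-1\}$
into intervals $Q$,
\begin{equation}\label{E:var}
\sum_Q\max_{j,k\in Q}|h_j-h_k|^2\le CA^4.
\end{equation}
For every $b\in\C^{n-1}$,
\begin{equation}\label{E:width}
\E\sup_{h\in\mathcal H_A}\Big|\sum_j\xi_jb_jh_j\Big|\le CA^2\|b\|_2.
\end{equation}
\end{lem}

\begin{proof}
Let $v\in\mathcal S_A$ have scale $\rho$, and regard $K=|\Pi v|^2$ as a
function on $[-1/2,1/2]$. Proposition \ref{P:harm}(c) gives
$\|K\|_2^2\le CA^4/\rho$. The usual bound on the Dirichlet kernel gives
$K(y)\le4A^2\rho/y^2$ for $|y|\ge2\rho$. Hence
\begin{equation}\label{E:K}
\int\frac{K^2}{\omega}\le CA^4,\quad\text{where }
\omega(y)=\frac{\rho}{\rho^2+y^2}.
\end{equation}
The function $h(t)=\int K(y)e(-ty)\,dy$ on $\R$ satisfies
$h(j)=h_j(\Pi v)$. By Plancherel's theorem and \eqref{E:K},
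$\int_\R|hh'|\le CA^4$. So $|h|h$ has total variation at most $CA^4$.
Since $|z-w|^2\le2\big||z|z-|w|w\big|$ for $z,w\in\C$, this proves
\eqref{E:var}.

In \eqref{E:width} we may replace the signs by independent variables
$\zeta_j$ uniform on the unit circle, at the cost of a factor $2$. The
process $G(y)=\sum_j\zeta_jb_je(-jy)$ is stationary. By \eqref{E:K} and
the Cauchy--Schwarz inequality,
\[
\Big|\sum_j\zeta_jb_jh_j\Big|=\bigg|\int GK\bigg|
\le CA^2\bigg(\int|G|^2\omega\bigg)^{1/2}
\le CA^2\big(M(|G|^2)(0)\big)^{1/2}.
\]
The last expression does not depend on $v$. By stationarity and
Proposition \ref{P:harm}(a), its mean is
$CA^2\,\E\int(M(|G|^2))^{1/2}\le CA^2\|b\|_2$.
\end{proof}

We also need two results on random Fourier series. For $b\in\C^{n-1}$
let
\[
\nc{b}=\max_x\Big|\sum_jb_je(jx)\Big|,\qquad \np{b}=\E_\xi\nc{\xi b}.
\]

\begin{prop}\label{P:Fourier}
With an absolute constant $C$:
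\begin{enumerate}
\item[(a)] For every bounded set $\mathcal B\subset\C^{n-1}$,
\[
\E\sup_{b\in\mathcal B}\nc{\xi b}\le
C\Big(\E\sup_{b\in\mathcal B}\Big|\sum_j\xi_jb_j\Big|
+\sup_{b\in\mathcal B}\np{b}\Big).
\]
\item[(b)] If $b^1,\dotsc,b^m$ have disjoint supports, then
$\sum_i\np{b^i}^2\le C\np{\sum_ib^i}^2$.
\end{enumerate}
\end{prop}

Part (a) is the theorem of Bednorz and Lata{\l}a
\cite[Section 8]{BL} on vector-valued random Fourier series, applied in
$\ell^\infty(\mathcal B)$. Its Gaussian version is due to Fernique. Part
(b) is a special case of Pisier's theorem that the space of almost surely
continuous random Fourier series has cotype $2$; see \cite{Pisier,MP}.

\begin{proof}[Proof of Theorem \ref{T:reduce}]
The first inequality is clear. Replacing $X_0$ by $0$ changes
$\E\|T_n\|$ and $W_n$ by at most $\E|X_0|$, so assume $X_0=0$. We may
also assume $U_n>0$. Put
\[
Z_h=\max_x\Big|2\re\sum_{j\ge1}h_jX_je(jx)\Big|.
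\]
When $h=h(u)$, this equals $\max_x|\inprod{T_nu^x}{u^x}|$. Take $A$ from
Lemma \ref{L:loc}. Then $\E Z_h\le W_n$ for all $h\in\mathcal H_A$, and
\begin{equation}\label{E:first}
\E\|T_n\|\le\E\sup_{h\in\mathcal H_A}Z_h+2\eps U_n.
\end{equation}
We will replace $\mathcal H_A$ by a deterministic subset whose size is
bounded in terms of $\eps$.

Let $\delta,\eta\in(0,1)$. Partition $\{1,\dotsc,n-1\}$ from left to
right, each time taking the longest interval $Q$ with
$\E\np{X\I_Q}\le\eta U_n$, or a single point if there is no such
interval. By contraction, the union $B$ of two consecutive intervals has
$\E\np{X\I_B}>\eta U_n$. For disjoint sets $B_i$, Minkowski's inequality,
Proposition \ref{P:Fourier}(b), and symmetrization give
\[
\Big(\sum_i\big(\E\np{X\I_{B_i}}\big)^2\Big)^{1/2}
\le C\,\E\np{X}\le CU_n.
\]
So the number $m$ of intervals is at most $C\eta^{-2}$.

Let $h^\flat$ be the vector which is constant on each $Q$ and agrees with
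$h$ at the first point of $Q$. Then $h-h^\flat$ is bounded by $2$ and
vanishes on the one-point intervals. By \eqref{E:var} it is bounded by
$\delta$ outside at most $CA^4\delta^{-2}$ intervals. By contraction,
\[
\sup_{h\in\mathcal H_A}\np{(h-h^\flat)X}\le
2\delta\np{X}+CA^4\delta^{-2}\max_{|Q|>1}\np{X\I_Q}.
\]
By Lemma \ref{L:conc}, the last maximum has mean at most
$\eta U_n+9m\,\E\|X\|_2$. Also, by \eqref{E:width},
\begin{align*}
\E_\xi\sup_{h\in\mathcal H_A}\Big|\sum_j\xi_j(h_j-h_j^\flat)X_j\Big|
&\le CA^2\|X\|_2+\sum_Q\E_\xi\Big|\sum_{j\in Q}\xi_jX_j\Big|\\
&\le(CA^2+\sqrt m)\|X\|_2.
\end{align*}
Symmetrize, and apply Proposition \ref{P:Fourier}(a) conditionally on
$X$. Choosing $\delta$ and then $\eta$ small in terms of $\eps$, we
obtain
\begin{equation}\label{E:flat}
\E\sup_{h\in\mathcal H_A}\nc{(h-h^\flat)X}
\le\eps U_n+C_\eps\E\|X\|_2.
\end{equation}

Each $h^\flat$ is determined by $m$ points of the unit disc. Hence there
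is $\mathcal N\subset\mathcal H_A$ with $|\mathcal N|\le C_\eps$ such
that every $h\in\mathcal H_A$ has some $g\in\mathcal N$ with
$\|h^\flat-g^\flat\|_\infty\le\eps/m$. For such a pair,
\[
Z_h\le Z_g+4\sup_{h'\in\mathcal H_A}\nc{(h'-h'^\flat)X}
+\frac{2\eps}m\sum_Q\nc{X\I_Q}.
\]
Jensen's inequality gives $\E\nc{X\I_Q}\le U_n$, and Lemma \ref{L:conc}
gives
\[
\E\max_{g\in\mathcal N}Z_g\le W_n+9|\mathcal N|\,\E\|X\|_2.
\]
Together with \eqref{E:first} and \eqref{E:flat}, these prove the theorem
with $8\eps$ in place of $\eps$.
\end{proof}

\medskip

To prove Theorem \ref{T:main} it remains to evaluate $W_n$. The function
$L$ is even and convex. The series $I_0(2t)=\sum_kt^{2k}/k!^2$ and
Laplace's method show that $L(t)\sim t^2$ as $t\to0$ and that, for $t>0$,
\begin{equation}\label{E:L}
\begin{gathered}
c\min(t^2,t)\le L(t)<\min(t^2,2t),\\
0\le L'(t)\le2\min(t,1),\qquad 2-L'(t)\le C/t.
\end{gathered}
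\end{equation}
For a vector $Y=(Y_1,\dotsc,Y_{n-1})$ of integrable random variables, let
\[
\|Y\|_*=\inf_{\beta>0}\frac1\beta\Big(\lambda+
\sum_j\E L(\beta|Y_j|)\Big).
\]
This is an Orlicz norm in Amemiya's form, and
$\Phi_n=\max_u\|h(u)X\|_*$. By \eqref{E:L},
\begin{equation}\label{E:star}
\|Y\|_*\le2\sum_j\E|Y_j|,\qquad
\|Y\|_*\le2\Big(\lambda\sum_j\E|Y_j|^2\Big)^{1/2}.
\end{equation}

The next proposition is proved by exponential tilting and a truncated
second moment, as is usual for Derrida's random energy model
\cite{Derrida}. Cook and Zeitouni \cite{CZ} similarly combine moment
estimates with a separate treatment of resonant frequencies, for
characteristic polynomials of random permutations.

\begin{prop}\label{P:scalar}
Let $X_1,\dotsc,X_{n-1}$ be independent with mean zero, and put
$m_j=\E\min(X_j^2,|X_j|)$. Suppose that
\[
\sum_jm_j\le\lambda,\qquad\max_jm_j\le n^{-1+o(1)},\qquad
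\sum_j\E X_j^2=o(\lambda^2).
\]
Suppose also that either the $X_j$ are bounded by a constant independent
of $n$, or $\max_jm_j=O(\lambda/n)$. Then, uniformly over deterministic
$h\in\C^{n-1}$ with $\|h\|_\infty\le1$, the polynomial
$F(x)=2\re\sum_jh_jX_je(jx)$ satisfies
\[
\E\|F\|_\infty=\|hX\|_*+o(\lambda).
\]
\end{prop}

\begin{proof}
Fix $0<\eps<1/4$. All estimates below are uniform in $h$. By Lemma
\ref{L:conc}, $\|F\|_\infty$ differs from its mean by $o(\lambda)$ in
$L^1$. It therefore suffices to show that each of the inequalities
\begin{equation}\label{E:goal}
\|F\|_\infty\le\|hX\|_*+C\eps\lambda,\qquad
\|F\|_\infty\ge\|hX\|_*-C\eps\lambda
\end{equation}
holds with probability bounded away from $0$ for large $n$. Put
$\Psi(\beta)=\sum_j\E L(\beta|h_jX_j|)$. Taking $\beta=1$ shows that
$\|hX\|_*\le3\lambda$.

\medskip

\emph{The tilting weights.}
Let $\beta\in[1/4,1/\eps]$, to be chosen separately for the two bounds.
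Let $\widetilde X_j$ be the point of $[-1/\eps,1/\eps]$ nearest to $X_j$,
and put
\[
z_j=\beta h_j\widetilde X_j,\qquad t_j=|z_j|,\qquad s_j=\beta|h_jX_j|.
\]
By convexity and \eqref{E:L},
\begin{equation}\label{E:sandwich}
L(t_j)+L'(t_j)(s_j-t_j)\le L(s_j)\le L(t_j)+2(s_j-t_j).
\end{equation}
The outer terms differ by at most $C\eps|X_j|\I_{|X_j|>1/\eps}$, which has
mean at most $C\eps m_j$. Define
\[
w_j(y)=\exp\big(2\re(z_je(y))-L(t_j)\big),\qquad D(x)=\prod_jw_j(jx).
\]
Each $w_j$ is a random probability density on $\T$, bounded above and
below by positive constants depending on $\eps$. Consider the following
deterministic functions, the last of which depends on a parameter $x$:
\begin{align*}
g_j^1(y)&=\E w_j(y)-1,&\textstyle\int g_j^1&=0,\\
g_j^2(y)&=\E[w_j(y)\log w_j(y)],&
\textstyle\int g_j^2&=\E[t_jL'(t_j)-L(t_j)],\\
g_j^3(y)&=\E[2X_j\re(h_je(y))w_j(y)],&
\textstyle\int g_j^3&=\E[|h_jX_j|L'(t_j)],\\
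g_j^4(y)&=\E[w_j(jx)(w_j(y)-1)],&\textstyle\int g_j^4&=0.
\end{align*}
Each has $C^1$ norm at most $C_\eps m_j$. Indeed, for $g_j^1$, $g_j^2$,
$g_j^4$ and their derivatives, the integrand is a smooth function of
$z_j$ which vanishes at $0$. So the claim follows from Taylor's formula,
$|\E\widetilde X_j|\le m_j$, and $\E\widetilde X_j^2\le m_j/\eps$. In
$g_j^3$ we may replace $w_j$ by $w_j-1$, and then use
$\E|X_j\widetilde X_j|\le m_j/\eps$.

Put $\mu=\sum_jm_j^2\le n^{-1+o(1)}$. For fixed $q\ne0$ the functions
$e(qjy)$, $j\ge1$, are orthonormal. So for each of the four families,
expansion in Fourier series gives
\begin{equation}\label{E:equi}
\begin{split}
\Big\|\sum_j\Big(g_j(jy)-\int g_j\Big)\Big\|_{L^2(dy)}
&\le\sum_{q\ne0}\Big(\sum_j|\widehat g_j(q)|^2\Big)^{1/2}\\
&\le C\Big(\sum_j\|g_j'\|_2^2\Big)^{1/2}\le C_\eps\sqrt\mu.
\end{split}
\end{equation}

\medskip

\emph{The upper bound.}
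Since $\Psi(\beta)/\beta$ is nondecreasing and $\|hX\|_*\le3\lambda$, we
can choose $\beta\in[1/4,1/\eps]$ with
$(\lambda+\Psi(\beta))/\beta\le\|hX\|_*+\eps\lambda$. Let
\[
G=\Big\{x:\sum_jg_j^1(jx)\le\eps\lambda\Big\}.
\]
By \eqref{E:equi}, $|\T\setminus G|\le C_\eps\mu/\lambda^2$.

For $x\in G$ we have $\E D(x)\le n^\eps$. So the set of $x\in G$ with
$D(x)>n^{1+2\eps}$ has expected measure at most $n^{-1-\eps}$. At the
remaining points of $G$,
\[
\beta F(x)\le(1+2\eps)\lambda+\sum_j\big(L(t_j)+2(s_j-t_j)\big).
\]
By \eqref{E:sandwich} the last sum has mean at most
$\Psi(\beta)+C\eps\lambda$. Its terms are independent and lie in
$[0,2s_j]$, so its variance is $o(\lambda^2)$.

The set of $x\notin G$ with $|F(x)|>\eps\lambda$ has expected measure at
most
\[
C_\eps\mu\lambda^{-2}\max_x\Prob\big[|F(x)|>\eps\lambda\big]=o(1/n).
\]
Indeed, for bounded entries Bernstein's tail inequality bounds the
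probability by a fixed negative power of $n$. In the other case
$\mu/\lambda^2=O(1/n)$, and the probability is $o(1)$ by Chebyshev's
inequality.

The same argument applies to $-F$. So with probability tending to $1$,
we have $|F|\le\|hX\|_*+C\eps\lambda$ outside a set of measure $o(1/n)$.
Since $\|F'\|_\infty\le2\pi n\|F\|_\infty$, there is an arc of length
$\eps/(\pi n)$ on which $|F|\ge(1-\eps)\|F\|_\infty$. This proves the
first inequality in \eqref{E:goal}.

\medskip

\emph{The lower bound.}
Put $S(\beta)=\sum_j\int g_j^2$ and $V(\beta)=\sum_j\int g_j^3$. The
function $S$ is continuous and nonnegative, and $S(1/4)\le\lambda/2$ by
\eqref{E:L}. Now let $\beta$ be the largest number in $[1/4,1/\eps]$ with
$S(\beta)\le(1-2\eps)\lambda$. By \eqref{E:sandwich},
\[
\beta V(\beta)=S(\beta)+\sum_j\E\big[L(t_j)+L'(t_j)(s_j-t_j)\big]
\ge S(\beta)+\Psi(\beta)-C\eps\lambda.
\]
Either $S(\beta)=(1-2\eps)\lambda$ or $\lambda/\beta=\eps\lambda$. In
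both cases
\begin{equation}\label{E:V}
V(\beta)\ge\|hX\|_*-C\eps\lambda.
\end{equation}

Let $G'$ be the set of $x$ at which each sum $\sum_jg_j^i(jx)$,
$i=1,2,3$, is within $1$ of its integral. By \eqref{E:equi}, $|G'|\to1$.
For $x\in G'$ and large $n$,
\[
e^{-2}\le\E D(x)=\prod_j\big(1+g_j^1(jx)\big)\le e.
\]
Consider the probability measure with density $D(x)/\E D(x)$. Under it
the $X_j$ are still independent, and the law of each has density at most
$C_\eps$ with respect to its original law. The new means of $\log D(x)$
and $F(x)$ are
\[
\sum_j\frac{g_j^2(jx)}{1+g_j^1(jx)}=S(\beta)+O(1),\qquad
\sum_j\frac{g_j^3(jx)}{1+g_j^1(jx)}=V(\beta)+O(1).
\]
Their new variances are at most $C_\eps\sum_j\E X_j^2=o(\lambda^2)$. So
under this measure the event
\[
E_x=\big\{D(x)\le n^{1-\eps},\ F(x)\ge V(\beta)-\eps\lambda\big\}
\]
has probability $1-o(1)$, uniformly in $x\in G'$. It follows that
$Z=\int_{G'}D(x)\I_{E_x}\,dx$ satisfies $\E Z\ge e^{-2}-o(1)$.

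For $x\in G'$,
\[
\E[D(x)D(y)]=\prod_j\big(1+g_j^1(jx)+g_j^4(jy)\big)
\le\exp\Big(1+\sum_jg_j^4(jy)\Big).
\]
By \eqref{E:equi}, this is at most $e^2$ outside a set of $y$ of measure
at most $C_\eps\mu$. On that set we use
$\E[D(x)D(y)\I_{E_y}]\le e\,n^{1-\eps}$. Therefore
\[
\E Z^2\le e^2+C_\eps\mu n^{1-\eps}=e^2+o(1),
\]
and $\Prob[Z>0]\ge(\E Z)^2/\E Z^2\ge e^{-6}-o(1)$. If $Z>0$ then some
$E_x$ occurs, and \eqref{E:V} gives the second inequality in
\eqref{E:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose first that $X_0=0$ and that the other entries satisfy the
hypotheses of Proposition \ref{P:scalar}. That proposition gives
$W_n=\Phi_n+o(\lambda)$. Applied with $h_j\equiv1$ and $h_j\equiv i$, it
also gives $U_n=O(\lambda)$. Since $\E\|X\|_2=o(\lambda)$, Theorem
\ref{T:reduce} yields
\begin{equation}\label{E:mean}
\E\|T_n\|=\Phi_n+o(\lambda).
\end{equation}
We reduce both cases to this one. By regularity and \eqref{E:star},
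replacing $X$ by $X'$ changes each of $\E\|T_n\|$ and $\Phi_n$ by at most
$2\sum_j\E|X_j-X_j'|$. We take $X_0'=0$ and, for $j\ge1$,
\[
X_j'=X_j\I_{|X_j|\le\tau}-\E\big[X_j\I_{|X_j|\le\tau}\big].
\]

In case (\ref{I:var}), multiply the entries by $\sqrt{\lambda/n}$. The
required error becomes $o(\lambda)$, and now $\sum_j\E X_j^2\le\lambda$
and $\max_j\E X_j^2\le n^{-1+o(1)}$. For fixed $\tau$, Proposition
\ref{P:scalar} applies to $X'$, and
$\sum_j\E|X_j-X_j'|\le\sqrt\lambda+2\lambda/\tau$. Letting $n\to\infty$
and then $\tau\to\infty$ proves \eqref{E:mean} for $X$.

In case (\ref{I:iid}), scale the entries so that
$n\,\E\min(X_0^2,|X_0|)=c_0\lambda$, where $c_0$ is a small absolute
constant. Then $\Phi_n\le3\lambda$. The constant unit vector has
$h_j\ge1/2$ for $j\le n/2$, so for this vector $\Psi(1)\ge c\lambda$.
Considering $\beta\le1$ and $\beta\ge1$ separately gives
$\Phi_n\ge c\lambda$. By the Cauchy--Schwarz inequality,
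\[
\E\|X\|_2\le\Big(\big(1+\E\max_j|X_j|\big)
\sum_j\E\min(X_j^2,|X_j|)\Big)^{1/2}=o(\lambda).
\]
Take $\tau=o(\lambda)$ from Lemma \ref{L:conc}. Then
$\sum_j\E|X_j-X_j'|=o(\lambda)$ and $\sum_j\E X_j'^2=o(\lambda^2)$.
Convexity gives $\E L(X_j')\le\E L(2X_j)$, so by \eqref{E:L},
$\E\min(X_j'^2,|X_j'|)\le\lambda/n$ if $c_0$ is small enough. Thus
Proposition \ref{P:scalar} applies to $X'$, and \eqref{E:mean} holds for
$X$.

In both cases $\E\|X\|_2=o(\lambda)$ after scaling, so Lemma \ref{L:conc}
completes the proof.
\end{proof}

\medskip

The proof of Theorem \ref{T:as} uses Yurinskii's martingale method (see
\cite[Chapter 6]{LT}) and the following consequence of Freedman's
inequality \cite{Freedman}. If a martingale starts at $0$, has increments
bounded in modulus by $b$, and has total conditional variance at most
$v$, then its final value exceeds $t$ in modulus with probability at most
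$2(ev/(bt))^{t/b}$.

\begin{proof}[Proof of Theorem \ref{T:as}]
Let $a_n=\sqrt{n\log n}$. By the zero-one law, $\limsup|X_n|/a_n$ is
almost surely constant. We may assume it is finite, and let $\ell$ be
larger. Let $T_n'$ be generated by the variables
$X_j\I_{|X_j|\le\ell a_n}$. Almost surely $T_n'=T_n$ for large $n$. Also
$\E\|T_n-T_n'\|\le2n/(\ell a_n)$, so $\E\|T_n'\|=\Phi_n+o(a_n)$ by
Theorem \ref{T:main}.

By regularity, the Doob martingale of $\|T_n'\|$ has increments bounded
by $4\ell a_n$ and total conditional variance at most $4n$. Hence
\[
\Prob\Big[\big|\,\|T_n'\|-\E\|T_n'\|\big|>8\ell a_n\Big]
\le C_\ell(\log n)^{-2}.
\]
This is summable along $n_k=\lfloor(1+\delta)^k\rfloor$ for each
$\delta>0$. So along this sequence
$\limsup\big|\|T_n\|-\Phi_n\big|/a_n\le8\ell$ almost surely.

Both $\|T_n\|$ and $\Phi_n$ are nondecreasing in $n$. Let $n<n'$, and
write a unit vector $u\in\C^{n'}$ as $u'+u''$, where $u'$ consists of the
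first $n$ coordinates. Young's inequality gives
$\|h(u)-h(u')\|_2\le2\|u''\|_1\le2\sqrt{n'-n}$. By \eqref{E:star},
\[
\Phi_{n'}\le\frac{\log n'}{\log n}\,\Phi_n+4\sqrt{(n'-n)\log n'},
\qquad\Phi_n\le2a_n.
\]
Thus $\Phi_{n_{k+1}}-\Phi_{n_k}\le(4\sqrt\delta+o(1))a_{n_k}$. Interpolate
between the $n_k$ by monotonicity, let $\delta\to0$, and let $\ell$
decrease to $\limsup|X_n|/a_n$.
\end{proof}

\medskip

For Theorem \ref{T:iff} we need to know that an almost optimal vector
gives weight to almost every diagonal. Let
\[
\kappa_n^2=\max_{\|u\|_2=1}\frac1n\sum_{|j|<n}|h_j(u)|^2.
\]
Replacing the coordinates of $u$ by their moduli does not decrease any
$|h_j(u)|$. So both this maximum and the one in \eqref{E:Phi} are
attained at nonnegative unit vectors.

\begin{lem}\label{L:kappa}
We have $\kappa_n\to\kappa$. Suppose that, along a sequence of $n$,
nonnegative unit vectors $u\in\R^n$ satisfy
$n^{-1}\sum_{|j|<n}h_j(u)^2\to\kappa^2$. Then along a subsequence
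$h_j(u)=R(j/n)+o(1)$ uniformly in $j$, where $R$ is continuous and
strictly positive on $(-1,1)$.
\end{lem}

\begin{proof}
For $u\in\C^n$ and $y\in\R$ put
$G_u(y)=n^{-1/2}\sum_ku_ke(-ky/n)\I_{|y|\le n/2}$. Then
\[
\|G_u\|_\infty\le\|G_u\|_2=\|u\|_2,\qquad
\|G_u\|_4^4=\frac1n\sum_{|j|<n}|h_j(u)|^2.
\]
The discretization of $g\in L^2[0,1]$ is the vector $v$ with
$v_k=\sqrt n\int_{(k-1)/n}^{k/n}g$. We have $G_v\to\widehat g$ pointwise
and $\|v\|_2\to\|g\|_2$. So $G_v\to\widehat g$ in $L^2$, and by
boundedness in $L^4$. This shows that $\liminf\kappa_n\ge\kappa$.

Let $\Lambda=\limsup\kappa_n^2$, and take any sequence of nonnegative
unit vectors with $\|G_u\|_4^4\to\Lambda$. Along a subsequence, the step
functions $g_n(t)=\sqrt n\,u_{\lceil nt\rceil}$ converge weakly in
$L^2[0,1]$ to some $g\ge0$. Since
$\|G_u\|_4^4\le\|G_u\|_\infty^2=(\int g_n)^2$, the number
$\theta=\|g\|_2^2\le1$ is positive. Let $v$ be the discretization of $g$.
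Then $G_{u-v}\to0$ pointwise and $\|u-v\|_2^2\to1-\theta$. By the
Brezis--Lieb lemma \cite{BrezisLieb},
\[
\Lambda=\|\widehat g\|_4^4+\lim\|G_{u-v}\|_4^4
\le\kappa^2\theta^2+\Lambda(1-\theta)^2.
\]
Since $\kappa^2\le\Lambda$, this forces $\theta=1$ and
$\Lambda=\kappa^2$. Thus $g_n\to g$ in norm, and $g$ attains the supremum
in \eqref{E:kappa}.

Let $R(t)=\int g(s+t)g(s)\,ds$. It is continuous and nonnegative, and
$R(0)=1$. Norm convergence gives $h_j(u)=R(j/n)+o(1)$ uniformly. The
Euler--Lagrange equation for $g$ is
\[
\kappa^2g(t)=\int_0^1R(t-s)g(s)\,ds,\qquad0\le t\le1.
\]
It shows that $g$ has a continuous version whose zero set is open in
$[0,1]$. That set is also closed, so it is empty. Hence $R>0$ on
$(-1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:iff}]
By Theorem \ref{T:main} it suffices to prove both assertions with
$\Phi_n$ in place of $\|T_n\|$. By \eqref{E:star},
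\begin{equation}\label{E:Phiupper}
\frac{\|h(u)X\|_*}{\sqrt{n\lambda}}
\le2\Big(\frac1n\sum_{j\ge1}|h_j(u)|^2\Big)^{1/2}\le\sqrt2\,\kappa_n,
\end{equation}
which gives the first assertion. For the second, write
\begin{equation}\label{E:rescaled}
\frac{\|h(u)X\|_*}{\sqrt{n\lambda}}=\inf_{b>0}\frac{1+\psi(b)}b,\qquad
\psi(b)=\frac1\lambda\sum_{j\ge1}
\E L\Big(b\sqrt{\lambda/n}\,|h_j(u)X_j|\Big).
\end{equation}
Put $q=\kappa^2/2$ and
$d_j=1-\E[X_j^2\I_{|X_j|\le\eps\sqrt{n/\lambda}}]\in[0,1]$. Condition
\eqref{E:Lind} says that $\sum_jd_j=o(n)$ for each $\eps>0$.

Assume \eqref{E:Lind}, and let $u$ attain $\kappa_n$. Since $L(t)\le t^2$
and $L(t)\sim t^2$ at $0$, we have $\psi(b)/b^2\to q$ uniformly for
bounded $b$. As $\psi(b)/b$ is nondecreasing, the infimum in
\eqref{E:rescaled} tends to $2\sqrt q=\sqrt2\,\kappa$.

Conversely, suppose that $\Phi_n/\sqrt{n\lambda}\to\sqrt2\,\kappa$, and
that $\sum_{j\ge1}d_j\ge2\delta n$ along a subsequence for some
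$\eps,\delta>0$. Let $u$ be a nonnegative unit vector attaining $\Phi_n$.
By \eqref{E:Phiupper}, Lemma \ref{L:kappa} applies to these vectors. So
along a further subsequence there is $r>0$ with $h_j(u)\ge r$ for
$1\le j\le(1-\delta)n$. Take $b=q^{-1/2}$. By \eqref{E:L} there is
$\eta\in(0,1)$ with $L(t)\le(1-\eta)t^2$ for $t\ge br\eps$. For the same
$j$ it follows that
\[
\E L\Big(b\sqrt{\lambda/n}\,|h_j(u)X_j|\Big)
\le\frac{b^2\lambda}n\,h_j(u)^2(1-\eta d_j).
\]
For the other $j$ we use $L(t)\le t^2$. Hence
$\limsup\psi(b)\le b^2(q-\eta r^2\delta)<1$. By \eqref{E:rescaled},
$\limsup\Phi_n/\sqrt{n\lambda}<2/b=\sqrt2\,\kappa$ along the subsequence,
a contradiction.
\end{proof}

\section{Examples and additional remarks}\label{S:remarks}

\subsection{Unequal variances and sparse matrices}

Assume hypothesis (\ref{I:var}) of Theorem \ref{T:main}, and suppose that
$\sum_j\E[X_j^2\I_{|X_j|>\eps\sqrt{n/\log n}}]=o(n)$ for every $\eps>0$.
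In \eqref{E:rescaled} we then have
$\psi(b)/b^2=n^{-1}\sum_j|h_j(u)|^2\E X_j^2+o(1)$, uniformly in $u$ and
in bounded $b$. Therefore
\[
\E\|T_n\|=2\sqrt{\log n}\,\max_{\|u\|_2=1}
\Bigg(\sum_{j=1}^{n-1}|h_j(u)|^2\,\E X_j^2\Bigg)^{1/2}
+o\big(\sqrt{n\log n}\big).
\]
This applies to all uniformly subgaussian entries, and is the
asymptotically exact form of \cite[Theorem 1]{Meckes}.

The Bessel function is needed for sparse matrices. Let the $X_j$ equal
$\pm1$ with probability $p/2$ each and $0$ otherwise, where
$np\to\infty$. Then $\Phi_n\to\infty$, so hypothesis (\ref{I:iid}) holds,
and $\|T_n\|$ is asymptotic in probability to
\[
\Phi_n=\max_{\|u\|_2=1}\inf_{\beta>0}\frac1\beta\Bigg(\log n+
p\sum_{j=1}^{n-1}\log I_0\big(2\beta|h_j(u)|\big)\Bigg).
\]
By Theorem \ref{T:iff}, this is asymptotic to $\kappa\sqrt{2np\log n}$
exactly when $np/\log n\to\infty$. If $np/\log n\to0$, it is asymptotic
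to $np$, because $L(t)\sim2t$ at infinity and
$2\max_u\sum_{j\ge1}|h_j(u)|=n-1$. The formula describes the transition
between these regimes when $np$ is of order $\log n$.

\subsection{Weaker hypotheses}

Fix $0<\gamma<1$. Let $X_j=\pm n^{\gamma/2}$ with equal probabilities for
$1\le j\le n^{1-\gamma}$, and let the other entries vanish. Then
$\sum_j\E X_j^2\le n$, and the constant unit vector shows that
$\Phi_n\sim2\sqrt{n\log n}$. On the other hand $\|T_n\|\le\|f\|_\infty$,
and the symbol $f$ has degree at most $n^{1-\gamma}$. Proposition
\ref{P:scalar}, applied at that degree after scaling, gives
\[
\E\|T_n\|\le(2+o(1))\sqrt{(1-\gamma)n\log n}.
\]
So the bound $n^{o(1)}$ in hypothesis (\ref{I:var}) cannot be replaced by
$n^\gamma$. In the sparse example with $p=1/n$, the matrix vanishes with
probability tending to $1/e$. So the condition on the largest entry in
hypothesis (\ref{I:iid}) cannot be dropped either.

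For variance profiles which violate (\ref{I:var}), Theorem \ref{T:reduce}
still applies, but we have no explicit formula for $W_n$. We also do not
know whether the term $\eps U_n$ in that theorem can be replaced by
$\eps\,\E\|T_n\|$. This would matter when the entries are concentrated
near the corners of the matrix, where $U_n$ can be much larger than the
expected norm.

\subsection{Random trigonometric polynomials}

Proposition \ref{P:scalar} and the truncations in the proof of Theorem
\ref{T:main} show that, under either hypothesis of that theorem,
\[
\E\max_x\Bigg|\sum_{j=1}^{n-1}X_j\cos(2\pi jx)\Bigg|
=\inf_{\beta>0}\frac1\beta\Bigg(\log n+
\sum_{j=1}^{n-1}\E\log I_0(\beta X_j)\Bigg)+o(a_n).
\]
For random signs the right side is $(1+o(1))\sqrt{n\log n}$. This agrees
with the order found by Salem and Zygmund \cite{SZ} and the constant found
by Hal\'asz \cite{Halasz}. For coefficients with infinite variance, the
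related problem of the maximum of the periodogram was studied by Mikosch,
Resnick, and Samorodnitsky \cite{MRS}.

\end{document}
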